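\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\numberwithin{equation}{section}
\newcommand{\bp}{{\bm p}}
\newcommand{\bs}{{\bm s}}
\newcommand{\bd}{{\bm d}}
\newcommand{\br}{{\bm r}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bE}{{\bm E}}
\newcommand{\bB}{{\bm B}}
\newcommand{\bY}{{\bm Y}}
\newcommand{\bW}{{\bm W}}
\newcommand{\bn}{{\bm\nabla}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\chio}{{\chi^{\mathrm o}}}
\newcommand{\sF}{{{\star}F}}
\newcommand{\sS}{{{\star}S}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Helicity of chiral particles with arbitrary gyromagnetic ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The helicity of Souriau's massless spinning particle is studied for every gyromagnetic ratio $g\neq-1$. In an arbitrary electromagnetic field it is conserved along all motions if and only if $g=0$, or $g=2$ and the field is static, uniform and purely magnetic. In a constant field the motion is obtained in closed form. When the effective mass is real and nonzero and the field is not of magnetic type, the helicity seen by any inertial observer approaches the light-front helicity. The latter is constant for $g=2$. For all other $g$ it oscillates forever along almost every motion: like $\cos(\nu\ln t+\varphi)$ in an electric field, and as an elliptic function when $\bE\cdot\bB\neq0$. For tachyonic effective mass the helicity can grow without bound.
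\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The helicity of a free massless particle does not change with time, and all inertial observers agree on its value. One would like to know what becomes of these properties in an external field.

In the usual semiclassical description of \emph{chiral fermions} \cite{SonYama,StephanovYin} the spin is tied to the momentum, and the question does not arise. It does arise for Souriau's massless spinning particle \cite{SSD}, the \emph{S-model} of \cite{DH,EH}, whose spin vector $\bs$ is an independent variable. The field gives this particle an effective mass, $m^2=-(eg/2)\,S_{\mu\nu}F^{\mu\nu}$, where $g$ is the gyromagnetic ratio.

Elbistan, Duval, Horv\'athy and Zhang \cite{EDHZ} considered two helicities for the S-model,
\begin{equation}
\chio=\frac{\bs\cdot\bp}{|\bp|}\,,\qquad \chi=\frac{\bs\cdot\bp}{\cE}\,,
\label{helicities}
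\end{equation}
where $\cE$ is the kinetic energy. They showed that these are equal and conserved for $g=0$, but not in general for $g\neq0$. They also solved the case of $g=2$ in a constant electric field, and found that both helicities settle to a common value after a transient. Two questions remain. For which couplings and fields is helicity conserved? And when it is not, does it always settle?

In this Letter we answer the first question for arbitrary fields (Sec.~\ref{general}). The helicities (\ref{helicities}) are conserved \emph{if and only if $g=0$, or $g=2$ and the field is a constant magnetic one}. The answer to the second question is negative. We integrate the equations of motion for all $g$ and all constant fields (Sec.~\ref{motion}), and show that the convergence found in \cite{EDHZ} is \emph{special to $g=2$} (Sec.~\ref{late}). For that value and $m^2>0$ it extends to every constant field which is not of magnetic type, with a limit which is the same in all frames. For $g\neq0,2$ it fails for almost all motions with $m^2>0$. In a pure electric field, for example,
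\begin{equation}
\chi(t)=A\cos\Big(\frac{g-2}{3}\,\frac{|\bp_\perp|}{m}\,\ln t+\varphi\Big)+O(t^{-2}),
\label{loglaw}
\end{equation}
where $\bp_\perp$ is the momentum transverse to the field and $A$ is given in (\ref{amplitude}) below.

\section{The spin-extended model}

We use the signature $(-+++)$ and absorb the charge $e$ into the field. An element $X$ of $\mathfrak{o}(3,1)$ is identified with a pair $(\bE_X,\bB_X)$. Its action and its dual are
\begin{equation}
X(v^0,\bv)=\big(\bE_X\cdot\bv,\; v^0\bE_X+\bv\times\bB_X\big),\qquad {\star}X=(\bB_X,-\bE_X).
\end{equation}
The field is $F=(\bE,\bB)$ and the spin tensor is $S=(-\bd,\bs)$. We put
\begin{equation}
\alpha=\tfrac12S_{\mu\nu}F^{\mu\nu}=\bs\cdot\bB+\bd\cdot\bE,\qquad \beta=\bs\cdot\bE-\bd\cdot\bB,\qquad \gamma=g/2 .
\end{equation}
The evolution space $V^9$ consists of the triples $R=(t,\br)$, $P=(\cE,\bp)$, $S$ which satisfy
\begin{equation}
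SP=0,\qquad |\bs|^2-|\bd|^2=s^2,\qquad \bs\cdot\bd=0,\qquad m^2\equiv-P\cdot P=-g\alpha,
\label{constraints}
\end{equation}
where $s>0$ is the scalar spin. The first constraint says that $\bd=\bp\times\bs/\cE$. The equations of motion \cite{Souriau74,DH} are
\begin{subequations}\label{eom}
\begin{gather}
\dot R=P+U,\qquad \dot P=FP+Y,\qquad \dot S=P\wedge U+\gamma[F,S],\\
U=\frac{S\big((1-\gamma)FP+\gamma\nabla\alpha\big)}{(g+1)\,\alpha}\,,\qquad Y=FU+\gamma\nabla\alpha .
\end{gather}
\end{subequations}
Here the dot is $d/d\tau$, the gradient is taken at fixed $S$, and $(P\wedge U)x=(U\cdot x)P-(P\cdot x)U$. The anomalous velocity $U$ is the vector in the range of $S$ for which $SP=0$ is preserved. The system is regular where $(g+1)\alpha\neq0$, which we assume throughout.

Some algebra will be needed. Polarizing $X\,{\star}X=\bE_X\cdot\bB_X$, where scalars stand for multiples of the identity, gives
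\begin{equation}
S\,\sS=0,\quad (\sS)^2-S^2=s^2,\quad \sS\,F+\sF\,S=\beta,\quad \sS\,\sF-FS=\sF\,\sS-SF=\alpha .
\label{algebra}
\end{equation}
In particular $SFS=-\alpha S$ and $FSF=(\bE\cdot\bB)\,\sS-\alpha F$, as in \cite{Souriau74,EDHZ}. The Pauli--Lubanski vector is
\begin{equation}
W=\sS\,P=\Big(\bs\cdot\bp,\;\chi\,\bp+\frac{m^2}{\cE}\,\bs\Big),
\label{PL}
\end{equation}
and (\ref{algebra}) implies
\begin{subequations}\label{identities}
\begin{gather}
\sS\,W=s^2P,\qquad \sS\,FP=\beta P,\qquad SFP=\sF\,W-\alpha P,\\
W\cdot P=0,\qquad W\cdot W=s^2m^2,\qquad W\cdot FP=\beta m^2,\qquad W\cdot\sF\,P=\alpha m^2 .
\end{gather}
\end{subequations}
Since ${\star}(P\wedge U)P=0$, we also get
\begin{equation}
\dot W=\gamma FW+(1-\gamma)\beta P+\sS\,Y .
\label{Wdot}
\end{equation}

The kernel of $S$ is a timelike plane, spanned by two null eigenvectors $I,J$ of $\sS$ with eigenvalues $\pm s$. For $g=0$ the momentum is null and hence proportional to one of them, so that $\chi=\chio=\pm s$, as found in \cite{DH,EDHZ}. \emph{From now on $g\neq0$}, and therefore $m^2\neq0$. Then $P$ and $W$ span the kernel, and the spin tensor is recovered from
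\begin{equation}
m^2\,\sS\,x=(W\cdot x)P-(P\cdot x)W .
\label{Srecover}
\end{equation}

Any vector $n$ defines a helicity
\begin{equation}
\chi_n=\frac{n\cdot W}{n\cdot P}\,.
\label{chin}
\end{equation}
For $n=e_0=(1,\bm 0)$ this is $\chi$. For null $n$ it is the classical version of the \emph{light-front helicity} \cite{Soper}.

\section{Motion in a constant field for arbitrary $g$}\label{motion}

For constant $F$ we have $U=\kappa\,SFP$. By (\ref{identities}) and (\ref{Wdot}) the equations of motion become
\begin{subequations}\label{reduced}
\begin{align}
\dot R&=\omega P+\kappa\,\sF\,W,\label{redR}\\
\dot P&=\omega FP+kW,\label{redP}\\
\dot W&=\gamma FW+(ks^2-\delta\beta)P,
\end{align}
\end{subequations}
where $\beta=W\cdot FP/m^2$ and
\begin{equation}
\begin{gathered}
\kappa=\frac{2-g}{2(g+1)\alpha}\,,\qquad k=\kappa\,\bE\cdot\bB,\\
\omega=1-\kappa\alpha=\frac{3g}{2(g+1)}\,,\qquad
\delta=\gamma-\omega=\kappa m^2=\frac{g(g-2)}{2(g+1)}\,.
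\end{gathered}
\label{constants}
\end{equation}
Since $P\cdot\dot P=0$, the quantities $m^2,\alpha,\kappa$ and $k$ are constants of the motion. Note that $\dot P=F\dot R$.

Suppose first that $k=0$, i.e., that $g=2$ or $\bE\cdot\bB=0$. The solution is then
\begin{equation}
P=e^{\omega\tau F}P_0,\qquad W=e^{\omega\tau F}w(\tau),\qquad w(\tau)=e^{\delta\tau K}W_0 ,
\label{kzero}
\end{equation}
where $Kx=Fx-(x\cdot FP_0)P_0/m^2$ is the projection of $F$ onto the $3$-space orthogonal to $P_0$. The position follows from (\ref{redR}) by an elementary integration.

For $k\neq0$ the system is nonlinear. Unless the field is null, or purely magnetic in some frame, there is a \emph{canonical frame} in which $\bE=(0,0,E)$ and $\bB=(0,0,B)$ with $E>0$. For any vector we write $X^\pm=X^0\pm X^3$ and $X_\perp=X^1+iX^2$. On these components $F$ acts as $\pm E$ and $-iB$, respectively. Put
\begin{equation}
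q=|P_\perp|^2,\qquad N=P^+P^-=q+m^2,\qquad y=\mathrm{Re}\,(W_\perp\overline P_\perp).
\end{equation}
From (\ref{PL}) and $W\cdot P=0$ we obtain
\begin{equation}
W^\pm P^\mp=y\pm m^2s_3,\qquad W_\perp\overline P_\perp=y+im^2d_3 .
\label{bilinears}
\end{equation}
Thus $NW^+W^-=y^2-m^4s_3^2$ and $q|W_\perp|^2=y^2+m^4d_3^2$. Together with $|W_\perp|^2-W^+W^-=s^2m^2$ these yield
\begin{equation}
|W_\perp|^2=s^2N-m^2(s_3^2+d_3^2),\qquad y^2=s^2Nq-m^2(q\,s_3^2+Nd_3^2).
\label{ysquare}
\end{equation}
Differentiating $q$ and (\ref{bilinears}) with the help of (\ref{reduced}), and using $\beta=Es_3-Bd_3$, we find
\begin{subequations}\label{internal}
\begin{gather}
\dot q=2ky,\qquad \dot s_3=\kappa Ey,\qquad \dot d_3=-\kappa By,\\
\dot y=k\big[s^2(N+q)-m^2(s_3^2+d_3^2)\big]-\delta\,(Eq\,s_3-BNd_3).
\end{gather}
\end{subequations}
It follows that
\begin{equation}
j_1=2Bs_3-N,\qquad j_2=2Ed_3+q
\end{equation}
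are conserved. They correspond to the rotation and the boost which preserve $F$, cf.~\cite{Souriau74,EDHZ}.

Now let $k\neq0$. Eliminating $s_3$ and $d_3$ from (\ref{ysquare}) and (\ref{internal}) leaves a one-dimensional problem,
\begin{subequations}\label{cubic}
\begin{gather}
\dot q^{\,2}=4k^2\,\Phi(q),\qquad \ddot q=2k^2\,\Phi'(q),\\
\Phi(q)=s^2Nq-m^2\Big[\frac{q\,(N+j_1)^2}{4B^2}+\frac{N(j_2-q)^2}{4E^2}\Big].
\end{gather}
\end{subequations}
By (\ref{redP}) and (\ref{bilinears}) the momentum satisfies
\begin{equation}
\frac{\dot P^\pm}{P^\pm}=\pm\eta E+\frac{\dot N\pm\delta Ej_1}{2N}\,,\qquad
\frac{\dot P_\perp}{P_\perp}=-i\eta B+\frac{\dot q+i\delta Bj_2}{2q}\,,\qquad \eta=\frac{\gamma+\omega}{2}\,.
\label{logder}
\end{equation}

The cubic $4k^2\Phi$ has leading coefficient $-4/L$, where $L=4m^2/\big(\delta^2(E^2+B^2)\big)$. Assume that its roots $q_i$ are distinct, and let $\bar q$ be their mean. Then $q=\bar q-L\,\wp(z)$, where $z=\tau-\tau_0$ and $\wp$ is the Weierstrass function with roots $e_i=(\bar q-q_i)/L$. Since $4k^2\Phi(-m^2)=(\delta Ej_1)^2$ and $4k^2\Phi(0)=-(\delta Bj_2)^2$, there are points $a,b$ such that
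\begin{equation}
L\wp(a)=\bar q+m^2,\qquad L\wp'(a)=\delta Ej_1,\qquad L\wp(b)=\bar q,\qquad L\wp'(b)=i\delta Bj_2 .
\end{equation}
Then $N=L\,[\wp(a)-\wp(z)]$ and $q=L\,[\wp(b)-\wp(z)]$. The fractions in (\ref{logder}) are now recognized, with $c=\pm a$ and $c=b$, in the addition formula \cite{WW}
\begin{equation}
\frac12\,\frac{\wp'(z)-\wp'(c)}{\wp(z)-\wp(c)}=\zeta(z+c)-\zeta(z)-\zeta(c)=\partial_z\ln\Lambda(z,c),
\end{equation}
where $\Lambda(z,c)=e^{-\zeta(c)z}\sigma(z+c)/\sigma(z)$ is Hermite's solution of the Lam\'e equation. \emph{The motion is therefore given by}
\begin{subequations}\label{solution}
\begin{gather}
P^\pm=C_\pm\,e^{\pm\eta E\tau}\Lambda(z,\pm a),\qquad P_\perp=C_\perp\,e^{-i\eta B\tau}\Lambda(z,b),\\
W=(\dot P-\omega FP)/k,\qquad R=R_0+F^{-1}(P-P_0),
\end{gather}
\end{subequations}
with $C_\pm$ and $C_\perp$ fixed by the initial momentum. This holds for both signs of $m^2$. If $\Phi$ has a multiple root, then either $q$ is constant and (\ref{reduced}) has constant coefficients, or (\ref{cubic}) and (\ref{logder}) are integrated by elementary functions.

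\section{Helicity at late times}\label{late}

Let $m^2>0$, with $P$ future-pointing. Assume that the constant field is not of \emph{magnetic type}, i.e., that it is not purely magnetic in any frame.\footnote{If it is, then $Fe_0=0$ in that frame. By (\ref{kzero}), $\chi=e_0\cdot w/e_0\cdot P_0$ is then a constant plus a harmonic oscillation, which is absent for $g=2$.} We choose $n=(1,0,0,-1)$ in the canonical frame. For a null field we take instead the null vector with $Fn=\sF\,n=0$. The central object is the light-front helicity
\begin{equation}
h=\chi_n .
\end{equation}
The vectors $P\pm W/s$ are null and future-pointing, so $|h|\leq s$, and likewise for any other light front. The anomalous velocity may make $\dot R$ spacelike, so $t$ need not be monotonic in $\tau$. By $t\to+\infty$ we mean an end of the world line along which this limit holds.

\medskip
\emph{Approach to the light front.} Consider first a non-null field. The function $q\geq0$ is bounded: it is constant if $k=0$, and otherwise $\Phi$ is negative for large $q$. Hence $N\geq m^2$ is bounded, and by (\ref{ysquare}) so are $s_3,d_3,y$ and $W_\perp$. In particular the motion exists for all $\tau$.

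Next, $\dot P=F\dot R$ gives $R^\pm=\pm P^\pm/E+\const$. If $B\neq0$, it also shows that $R_\perp$ is bounded. If $B=0$, then $R_\perp=O(\tau)$ by (\ref{redR}), while $P^+\propto e^{\omega E\tau}$. The time of an inertial observer with $4$-velocity $u$ is thus
\begin{equation}
t_u=-u\cdot R=\frac{1}{2E}\Big(u^-P^+-\frac{u^+N}{P^+}\Big)+O\big(1+|\ln P^+|\big),\qquad u^\pm>0 .
\end{equation}
It tends to $+\infty$ precisely when $P^+$ does. All components of $P$ and $W$ other than $P^+$ and $W^+=hP^+$ then stay bounded, whence $\chi_u=h+O(1/t_u)$. The same holds for $\chio=\chi\,(1+m^2/|\bp|^2)^{1/2}$. In the canonical frame itself, (\ref{PL}) gives the exact relation
\begin{equation}
\chi=h-\frac{m^2s_3}{\cE\,(\cE+p_3)}\,,
\label{chih}
\end{equation}
so that the error is $O(t^{-2})$.

For a null field, normalize $n^0=1$. Then $F^3=0$ and $F^2x=-|\bE|^2(n\cdot x)\,n$. The vector $w$ in (\ref{kzero}) is bounded, because $K$ generates rotations. The $\tau^2$-terms of $P$ and $W$ are both proportional to $n$, with ratio $h$. Since $\sF\,W=\sF\,w$ is bounded, (\ref{redR}) gives $t\sim\omega^3|\bE|^2|n\cdot P|\,\tau^3/6$. Again $\chi-h$ and $\chio-h$ tend to zero in every frame. It remains to find $h$.

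\medskip
\emph{The case $g=2$.} Here $\delta=k=0$. Since $n$ is an eigenvector of $F$, (\ref{kzero}) shows that $h=n\cdot W_0/n\cdot P_0$ is conserved. For a non-null field the limit is read off from the initial data in the canonical frame by (\ref{chih}),
\begin{equation}
\lim_{t\to+\infty}\chi=\lim_{t\to+\infty}\chio=\Big[\frac{\bs\cdot\bp}{\cE}+\frac{m^2s_3}{\cE\,(\cE+p_3)}\Big]_{\tau=0}.
\label{limit}
\end{equation}
For $B=0$ this is the common value observed in \cite{EDHZ}.

\medskip
\emph{The case $g\neq2$, $\bE\cdot\bB=0$.} Now $h=n\cdot w(\tau)/n\cdot P_0$. The vector $w$ has length $sm$, and it rotates with angular frequency $|\delta|\,|\cB|$ about the rest-frame magnetic field $\cB=\sF\,P_0/m$. By (\ref{identities}), $w\cdot\cB=\alpha m\neq0$. The projection of $n$ orthogonal to $P_0$ has length $|n\cdot P_0|/m$, and it is perpendicular to $\cB$ because $\sF\,n=0$. Therefore
\begin{equation}
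h=A\cos\big(\delta|\cB|\,\tau+\varphi_0\big),\qquad A^2=s^2-\frac{\alpha^2}{|\cB|^2}\,.
\label{harmonic}
\end{equation}
There is no limit unless $A=0$, i.e., unless $W_0$ is parallel to $\cB$.

In a pure electric field $|\cB|=E|\bp_\perp|/m$, so that
\begin{equation}
A^2=s^2-\frac{m^6}{g^2E^2|\bp_\perp|^2}\,.
\label{amplitude}
\end{equation}
Placing $t=0$ where $p_3=0$, we have $P^+=Et+\sqrt{N+E^2t^2}$. Hence $\omega E\tau=\ln t+\const+O(t^{-2})$. As $\delta/\omega=(g-2)/3$, the law (\ref{loglaw}) follows. For $A\neq0$ the helicity \emph{reverses its sign infinitely often}. The ratio of successive reversal times tends to $e^{\pi/\nu}$, where $\nu=|g-2|\,|\bp_\perp|/3m$.

\medskip
\emph{The case $g\neq2$, $\bE\cdot\bB\neq0$.} By (\ref{bilinears}) and (\ref{reduced}),
\begin{equation}
h=\frac{y+m^2s_3}{N}\,,\qquad \dot h=\delta Eh+k(s^2-h^2)-\delta\beta .
\label{Riccati}
\end{equation}

Suppose that the roots of $\Phi$ are distinct. Then (\ref{cubic}) has no equilibrium, and the bounded function $q$ oscillates between two roots with some period $T$. Hence $h$ is periodic. It is \emph{not constant}: otherwise (\ref{Riccati}) would make $\beta=(E^2+B^2)\,q/(2EB)+\const$ constant. Explicitly, $kh=\dot P^+/P^+-\omega E$, so that
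\begin{equation}
h=\frac1k\Big[\frac{\delta E}{2}+\zeta(z+a)-\zeta(z)-\zeta(a)\Big].
\label{elliptic}
\end{equation}
If $\bar h$ denotes the mean of $h$ over a period, then $\ln P^+-\lambda\tau$ is periodic, with
\begin{equation}
\lambda=\omega E+k\bar h=\omega E\Big(1+\frac{g-2}{3}\,\frac{B\,\bar h}{m^2}\Big).
\label{rate}
\end{equation}
When $\lambda\neq0$, we have $t\to+\infty$ for $\lambda\tau\to+\infty$. The helicity then repeats itself, asymptotically, each time $t$ is multiplied by $e^{|\lambda|T}$. Since $|\bar h|\leq s$, this certainly happens in the nonempty open region $3m^2>|g-2|\,|B|\,s$. If $\lambda=0$, the world line is bounded in space-time and has no late-time regime.

Suppose instead that $\Phi$ has a multiple root $q_*$. Then either $q$ is constant and $y\equiv0$, or $q\to q_*$ as $\tau\to\pm\infty$. In both cases $h$ has a limit. In the second case $q_*\geq0$, and $q_*$ lies below the simple root, so that $\Phi>0$ for $q<q_*$. As $\Phi(0)=-m^4j_2^2/4E^2\leq0$, this forces $q_*=0$ and $j_2=0$. The exceptional initial data thus satisfy $y=0$ or $j_2=0$.

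These data form a set of measure zero. To see this, use as coordinates the unit vectors $\hat P=P/m$ and $\hat W=W/(sm)$. Fix $\hat P$ with $\hat P_\perp\neq0$. By (\ref{bilinears}), $s_3$ and $d_3$ are independent linear forms in $\hat W$. So $y/m^2$ and
\[
j_2=2Ed_3-g|\hat P_\perp|^2(Bs_3+Ed_3)
\]
are nonzero linear forms in $\hat W$, and each of them vanishes only on a great circle.

\medskip
We have proved the following. \emph{Let $g\neq0,-1$ and $m^2>0$, and let the constant field not be of magnetic type. As $t\to+\infty$, both $\chi-h$ and $\chio-h$ tend to zero in every Lorentz frame. For $g=2$, $h$ is conserved and the helicities converge along every motion. For $g\neq2$ they converge if and only if $A=0$ (when $\bE\cdot\bB=0$) or $\Phi$ has a multiple root (when $\bE\cdot\bB\neq0$). Such motions form a set of measure zero. For all others $h$ is the nonconstant periodic function (\ref{harmonic}) or (\ref{elliptic}).}

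\medskip
\emph{Tachyonic motions.} The model also allows $m^2<0$, and then the helicity need not even stay bounded. Let $k\neq0$, and suppose that $\cE>|p_3|$ at some instant in the canonical frame, so that $N>0$. By (\ref{ysquare}), $y^2\geq s^2Nq>0$ as long as $N>0$. Thus $q$ has no turning point in the direction in which it increases. Since $\Phi$ is cubic, $q$ reaches infinity at a finite value of $\tau$, and by (\ref{solution}) the particle escapes to spatial infinity. As $P^\pm>0$, the helicity $\chi$ is a weighted mean of the two numbers $W^\pm/P^\pm=(y\pm m^2s_3)/N$. Hence $\chi=y/N+O(1)$, and the leading term of $\Phi$ gives
\begin{equation}
|\chi|\sim|\chio|\sim\frac{\sqrt{|m^2|\,(E^2+B^2)}}{2|EB|}\;|\bp_\perp|\;\longrightarrow\;\infty .
\label{runaway}
\end{equation}

\section{Helicity conservation in an arbitrary field}\label{general}

Now let $F$ be any smooth field on a connected open region, where it nowhere vanishes. We use only the homogeneous Maxwell equations. A quantity is called conserved if it is constant along \emph{all} regular motions, wherever it is defined.

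Fix a point $R$ and a spin tensor $S$ with $\alpha\neq0$. Such spin tensors are dense, because the spin orbit is a connected analytic manifold which spans $\mathfrak o(3,1)$. Take $I$ future-pointing and normalize $I\cdot J=g\alpha/2$. Then
\begin{equation}
P=\rho I+\rho^{-1}J,\qquad W=s\,(\rho I-\rho^{-1}J)
\label{fibre}
\end{equation}
satisfy (\ref{constraints}) and (\ref{PL}) for all $\rho$, with $\cE>0$ for large $\rho$. We shall compare powers of $\rho$.

\medskip
\emph{The case $g\neq2$.} Let $n$ be any nowhere vanishing vector field, not necessarily constant. From (\ref{Srecover}) and (\ref{algebra}),
\begin{equation}
s^2-\chi_n^2=m^2\,\frac{(Sn)^2-s^2\,n\cdot n}{(n\cdot P)^2}\,,\qquad
s^2-(\chio)^2=m^2\,\frac{(Se_0)^2}{|\bp|^2}\,.
\label{deficit}
\end{equation}
For generic $S$ the numerators and $n\cdot I$ are nonzero. Let $\rho\to\infty$. Then $U=\kappa\,SFP+O(1)$, with $\kappa\neq0$ given by (\ref{constants}), and $\dot R$ and $\dot P$ are $O(\rho)$. The derivative $dm^2/d\tau=-2P\cdot Y$ is also $O(\rho)$, since $P\cdot FSFP=0$. So the logarithmic derivatives of $m^2$, $n\cdot P$ and $|\bp|$ are $O(\rho)$, as is the derivative of $n\cdot n$. On the other hand, (\ref{eom}) gives
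\begin{equation}
\frac{d}{d\tau}(Sn)^2=2(n\cdot P)(n\cdot SU)+O(\rho)=2\kappa\rho^2\,(n\cdot I)(n\cdot S^2FI)+O(\rho).
\end{equation}
Conservation of $\chi_n$ therefore requires $n\cdot S^2FI=0$. Conservation of $\chio$ requires the same with $n=e_0$.

Now $-S^2/s^2$ is the orthogonal projector onto the complement of $I$ and $J$, and $I\cdot FI=0$. The condition thus reads
\begin{equation}
(n\cdot FI)(I\cdot J)=(n\cdot I)(J\cdot FI).
\end{equation}
Every pair of distinct null directions comes from some $S$, so by continuity this holds for all null $I$ and $J$. Null vectors span space-time, whence $(n\cdot I)\,FI=(n\cdot FI)\,I$. Every null vector with $n\cdot I\neq0$ is then an eigenvector of $F$. This makes the antisymmetric map $F$ a multiple of the identity, i.e., $F=0$, which is a contradiction.

\medskip
\emph{The case $g=2$.} Now $U=S\nabla\alpha/3\alpha$ and $Y=(Y^0,\bY)$ do not depend on $\rho$. We have $\dot\cE=\bE\cdot\bp+Y^0$ and $\bp\cdot\dot\bp=\cE\,\bE\cdot\bp+\bp\cdot\bY$, while (\ref{Wdot}) gives $\dot W^0=\bE\cdot\bW+\bs\cdot\bY$. Using (\ref{PL}) we obtain
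\begin{subequations}
\begin{align}
\cE^2\,\frac{d\chi}{d\tau}&=m^2\,\bE\cdot\bs+\cE\,\bs\cdot\bY-W^0Y^0,\label{chidot}\\
|\bp|^3\,\frac{d\chio}{d\tau}&=(m^2\bE+\cE\,\bY)\cdot(\bd\times\bp).\label{chiodot}
\end{align}
\end{subequations}
The right-hand sides are Laurent polynomials in $\rho$, in which $\cE$, $W^0$ and $\bp$ are odd. If either of them vanishes, its even and odd parts vanish separately.

In (\ref{chidot}), $\cE$ and $W^0$ are linearly independent functions of $\rho$. In (\ref{chiodot}) we may assume $\bd\neq0$, so that $e_0\notin\ker S$. Then the values of $\bp$, and hence those of $\bd\times\bp$, span the plane orthogonal to $\bd$, and this plane contains $\bs$. In both cases conservation implies
\begin{equation}
\bE\cdot\bs=0,\qquad \bs\cdot\bY=0
\label{twoconditions}
\end{equation}
for a dense set of spin tensors. The vector $\bs$ ranges over the whole region $|\bs|\geq s$, so the first condition gives $\bE=0$ everywhere. Maxwell's equations then say that $\bB$ is static and divergence-free.

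With $\alpha=\bs\cdot\bB$ we now have $\bY=(\bn\alpha\times\bs)\times\bB/3\alpha+\bn\alpha$. The second condition in (\ref{twoconditions}) becomes a polynomial identity in $\bs$,
\begin{equation}
|\bs|^2\,B_i\,s_j\,\partial_iB_j+2\,(\bs\cdot\bB)\,s_i\,s_j\,\partial_iB_j=0 .
\label{poly}
\end{equation}
The polynomial $|\bs|^2$ is irreducible and $\bB\neq0$, so $|\bs|^2$ divides $s_is_j\partial_iB_j$. The symmetric part of $\partial_iB_j$ is therefore a multiple of the identity, and it vanishes because $\bn\cdot\bB=0$. Thus $\bB$ is a Euclidean Killing field, locally $\bB=\bB_0+\bm\Omega\times\br$. What is left of (\ref{poly}) is $(\bB\cdot\bn)\bB=\bm\Omega\times\bB=0$. Differentiating gives $\bm\Omega\times(\bm\Omega\times\bv)=0$ for all $\bv$, so $\bm\Omega=0$ and $\bB$ is constant.

Conversely, in a constant magnetic field $Y=0$, and (\ref{chidot}) and (\ref{chiodot}) both vanish.

\medskip
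To summarize: \emph{for $g\neq-1$ and a nowhere vanishing field, each of $\chi$ and $\chio$ is conserved if and only if $g=0$, or $g=2$ and the field is static, uniform and purely magnetic in the frame considered. For $g\neq0,2$ no choice of the reference vector field $n$ makes $\chi_n$ conserved.}

\section{Comparison with other models}

Setting $\omega=1$, $\delta=g/2-1$ and $k=0$ in the last two equations of (\ref{reduced}) yields the Lorentz and Bargmann--Michel--Telegdi (BMT) equations \cite{BMT}. Their solution in constant fields is well known, see e.g.\ \cite{Li}. The oscillation (\ref{harmonic}) is the counterpart of their $g-2$ precession, with the factor $(g-2)/3$ in (\ref{loglaw}) in place of $(g-2)/2$. The term $kW$ is absent from the BMT system. Through it the spin acts back on the momentum, which produces the elliptic oscillation (\ref{elliptic}), the shifted rate (\ref{rate}) and the runaway (\ref{runaway}). For $g=0$ this term was noticed by Duval, see \cite{EH}.

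Our equations belong to the family of Souriau and Duval \cite{Souriau74,Duval76}, in which $m^2=f(\alpha)$ is an arbitrary function. Constant fields and the conservation of $\alpha$ were already considered in \cite{Souriau74}, and the Noether charges of the massless model are listed in \cite{EDHZ}. Integrability is to be expected from these, and we claim no priority for it. Our results on helicity rest on the explicit form of the solution.

That form carries over to any $f$. One puts $\gamma=-f'(\alpha)/2$ and replaces $(g+1)\alpha$ by $\alpha-m^2$ in (\ref{eom}). In a constant field $\dot\alpha=P\cdot FU=0$, and (\ref{reduced}) holds with $\kappa=(1-\gamma)/(\alpha-m^2)$, $\omega=1-\kappa\alpha$ and $\delta=\kappa m^2$. For $m^2\neq0,\alpha$, eqns.\ (\ref{kzero}) and (\ref{solution}) thus solve the massive models too. This includes the model of Deriglazov and Pupasov-Maksimov \cite{Deriglazov}, who gave its exact solution in a uniform magnetic field. Morales et al.\ \cite{Morales} studied a massless model whose constant-field equations have the same form as ours for $g=2$. They solved it for pure electric and pure magnetic fields, and treated crossed fields numerically.

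For a Dirac particle, the light-front helicity is known to be preserved by plane waves \cite{Ilderton}. The conservation of $h$ for $g=2$ is of the same nature. The result of Sec.~\ref{general} has no such parallel. The operator $\bm\sigma\cdot(\bp-e\bm A)$ commutes with the Dirac and Weyl Hamiltonians in \emph{every} static magnetic field, whereas the S-model with $g=2$ violates helicity conservation in every \emph{non-uniform} one. Constant fields do not reveal this difference.

\section{Conclusion}

We have determined all fields and all regular gyromagnetic ratios for which the spin-extended chiral particle conserves its helicity. Apart from minimal coupling, there is only the case of $g=2$ in a constant magnetic field.

In a constant field which is not of magnetic type, and for $m^2>0$, the two properties of the free helicity have different fates. Agreement between observers is recovered at late times for every $g$. Constancy is recovered for $g=2$, but for any other non-minimal coupling, however close to $2$, only on a set of measure zero.

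For tachyonic motions we have given the solution and exhibited a runaway, but have not classified all late-time behaviors. The singular cases $g=-1$ and $\alpha=0$, and gravitational couplings, have not been considered.

\begin{thebibliography}{99}

\bibitem{SonYama} D.~T. Son and N. Yamamoto, Phys. Rev. Lett. {\bf 109}, 181602 (2012).

\bibitem{StephanovYin} M.~A. Stephanov and Y. Yin, Phys. Rev. Lett. {\bf 109}, 162001 (2012).

\bibitem{SSD} J.-M. Souriau, \emph{Structure des syst\`emes dynamiques}, Dunod, Paris (1970).

\bibitem{DH} C. Duval and P.~A. Horv\'athy, ``Chiral fermions as classical massless spinning particles,'' Phys. Rev. D {\bf 91}, 045013 (2015), arXiv:1406.0718.

\bibitem{EH} M. Elbistan and P.~A. Horv\'athy, ``Anomalous properties of spin-extended chiral fermions,'' Phys. Lett. B {\bf 749}, 502 (2015), arXiv:1506.05008.

\bibitem{EDHZ} M. Elbistan, C. Duval, P.~A. Horv\'athy and P.-M. Zhang, ``Helicity of spin-extended chiral particles,'' Phys. Lett. A {\bf 380}, 1677 (2016), arXiv:1508.02188.

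\bibitem{Souriau74} J.-M. Souriau, ``Mod\`ele de particule \`a spin dans le champ \'electromagn\'etique et gravitationnel,'' Ann. Inst. Henri Poincar\'e A {\bf 20}, 315 (1974).

\bibitem{Soper} D.~E. Soper, ``Infinite-momentum helicity states,'' Phys. Rev. D {\bf 5}, 1956 (1972).

\bibitem{WW} E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press (1927), Chaps.~XX and XXIII.

\bibitem{BMT} V. Bargmann, L. Michel and V.~L. Telegdi, Phys. Rev. Lett. {\bf 2}, 435 (1959).

\bibitem{Li} F. Li et al., ``Accurately simulating nine-dimensional phase space of relativistic particles in strong fields,'' arXiv:2007.07556.

\bibitem{Duval76} C. Duval, ``The general relativistic Dirac-Pauli particle: an underlying classical model,'' Ann. Inst. Henri Poincar\'e A {\bf 25}, 345 (1976).

\bibitem{Deriglazov} A.~A. Deriglazov and A.~M. Pupasov-Maksimov, ``Frenkel electron on an arbitrary electromagnetic background and magnetic Zitterbewegung,'' Nucl. Phys. B {\bf 885}, 1 (2014), arXiv:1401.7641.

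\bibitem{Morales} I. Morales, B. Neves, Z. Oporto and O. Piguet, ``Behaviour of charged spinning massless particles,'' arXiv:1711.04127.

\bibitem{Ilderton} A. Ilderton, B. King and S. Tang, ``Loop spin effects in intense background fields,'' Phys. Rev. D {\bf 102}, 076013 (2020), arXiv:2008.08578.

\end{thebibliography}

\end{document}
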